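\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\codim}{\operatorname{codim}}

\title[Modularity for $G$-invariant Hilbert Schemes]{An Elementary Proof of Modularity for $G$-invariant Hilbert Schemes on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act symplectically on an Abelian surface $A$. Pietromonaco showed that the reciprocal of
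\[Z_{A,G}(q)=\sum_{d\geq 0} e(\Hilb^d(A)^G)q^d\]
is a holomorphic eta product of weight $\frac12 e(A/G)$ and level $|G|$. The known proof rests on Fujiki's classification and on a local formula of Bryan and Gyenge, obtained by deforming quiver varieties. We give a proof which assumes neither. The local formula follows by linear algebra: taking orthogonal complements, alternately in even and odd degrees, reduces the count of homogeneous ideals in $\C[x,y]$ to a count of divisors on $\PP^1$. The possible singularities of $A/G$ follow by counting fixed points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{G\"ottsche's Formula with a Group Action}

G\"ottsche's formula \cite{Go} expresses the Euler characteristics of the Hilbert schemes of points on a smooth projective surface $S$ as
\[\sum_{d\geq0}e(\Hilb^d(S))q^d=P(q)^{e(S)},\qquad P(q):=\prod_{n\geq1}(1-q^n)^{-1}.\]
For a $K3$ surface this produces the discriminant modular form, while for an Abelian surface it produces only the constant $1$. Pietromonaco \cite{Pie} found that interesting modular forms reappear when the Abelian surface carries a group action.

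Let $A$ be a complex Abelian surface and $G$ a finite group of automorphisms of the variety $A$ which is \emph{symplectic}, meaning that it fixes a non-zero holomorphic $2$-form. Define
\[Z_{A,G}(q):=\sum_{d\geq0}e(\Hilb^d(A)^G)q^d .\]
We write $\eta(q)=q^{1/24}P(q)^{-1}$ and $\eta_m=\eta(q^m)$; our conventions on eta products are in Appendix \ref{app}. The aim of this paper is a short and elementary proof of the following result.

\begin{thm}[{\cite[Thm.\ 1.1]{Pie}}]\label{thm:main}
The series $Z_{A,G}^{-1}$ is a holomorphic modular form for $\Gamma_0(|G|)$ of weight $\frac12e(A/G)$. It has leading coefficient $1$ and is not a cusp form. It equals the eta product specified by Table \ref{tab} and Proposition \ref{prop:trans}, and its multiplier system is the one induced by $\eta$.
\end{thm}

Call $G$ \emph{translation-free} if it contains no non-trivial translation. Every such action belongs to one of the rows of Table \ref{tab}. There $\cQ,\cD,\cT$ are the quaternion, binary dihedral and binary tetrahedral groups, of orders $8,12,24$. The symbols $A_{r-1},D_4,D_5,E_6$ stand for an orbit with stabilizer $\Z_r,\cQ,\cD,\cT$, respectively.

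\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & $G$ & Singularities of $A/G$ & $Z_{A,G}^{-1}$ & Weight\\
\hline\hline
1 & $\{1\}$ & none & $1$ & $0$\\
2 & $\Z_2$ & $16A_1$ & $\eta_1^{16}\eta_2^{-8}$ & $4$\\
3 & $\Z_3$ & $9A_2$ & $\eta_1^{9}\eta_3^{-3}$ & $3$\\
4 & $\Z_4$ & $4A_3+6A_1$ & $\eta_1^4\eta_2^6\eta_4^{-4}$ & $3$\\
5 & $\Z_6$ & $A_5+4A_2+5A_1$ & $\eta_1\eta_2^4\eta_3^5\eta_6^{-4}$ & $3$\\
\hline
6 & $\cQ$ & $2D_4+3A_3+2A_1$ & $\eta_1^2\eta_2^{-1}\eta_4^8\eta_8^{-4}$ & $5/2$\\
7 & $\cQ$ & $4D_4+3A_1$ & $\eta_1^4\eta_2^{-8}\eta_4^{15}\eta_8^{-6}$ & $5/2$\\
8 & $\cQ$ & $6A_3+A_1$ & $\eta_2^6\eta_4\eta_8^{-2}$ & $5/2$\\
9 & $\cD$ & $D_5+3A_3+2A_2+A_1$ & $\eta_1\eta_2^{-2}\eta_3^3\eta_4^3\eta_6^3\eta_{12}^{-3}$ & $5/2$\\
10 & $\cT$ & $E_6+D_4+4A_2+A_1$ & $\eta_1\eta_2^{-2}\eta_3\eta_6^{-2}\eta_8^6\eta_{12}^5\eta_{24}^{-4}$ & $5/2$\\
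11 & $\cT$ & $A_5+2A_3+4A_2$ & $\eta_4\eta_6^2\eta_8^4\eta_{24}^{-2}$ & $5/2$\\
\hline
\end{tabular}
\medskip
\caption{Translation-free actions, numbered as in \cite{Pie}.}
\label{tab}
\end{table}

All other actions are covered by a change of variable.

\begin{prop}[\cite{Pie}]\label{prop:trans}
Let $T\subset G$ be the subgroup of translations. Then $G/T$ is a translation-free symplectic group on $A/T$, and
\[Z_{A,G}(q)=Z_{A/T,\,G/T}(q^{|T|}).\]
\end{prop}

\subsection{The Local Formula}

The main difficulty in Theorem \ref{thm:main} is the contribution of a point with non-cyclic stabilizer. For a finite subgroup $H\subset\SL_2(\C)$, put
\[F_H(q):=\sum_{n\geq0}e(\Hilb^n_0(\C^2)^H)q^n,\]
where $\Hilb_0^n$ parameterizes subschemes supported at the origin. Let $b_m$ be the Euler characteristic of the locus in $\PP^1/H$ of orbits of size $m$. The following is a uniform way of writing the formula of Bryan and Gyenge \cite[Thm.\ 1.2]{BG}.

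\begin{thm}\label{thm:local}
For every finite subgroup $H\subset\SL_2(\C)$,
\[F_H(q)=\frac{P(q)}{P(q^2)^2}\prod_{m\geq1}P(q^{2m})^{b_m}.\]
\end{thm}

The proof in \cite[Sec.\ 3]{BG} compares the components of $\Hilb(\C^2)^{\pm1}$ with the Hilbert schemes of $T^*\PP^1$. It realizes both as quiver varieties, applies the Bellamy--Craw description of crepant resolutions \cite{BC}, and then carries out Nakajima's hyperk\"ahler deformation \cite{Na94} equivariantly. The proof of Theorem \ref{thm:main} in \cite{Pie}, the only one we know of, quotes this formula together with Fujiki's classification \cite{Fu}.

We prove Theorem \ref{thm:local} in Section \ref{sec:local} from three lemmas of linear algebra, and we replace the classification by the fixed point count in Section \ref{sec:actions}. Our only inputs are the standard properties of the Euler characteristic, the list of finite subgroups of $\SL_2(\C)$, and the facts about $\eta$ in Appendix \ref{app}. In particular, we assume neither G\"ottsche's formula nor the Jacobi triple product.

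\subsection{Relation to Earlier Work}

All three results above are known; our contribution is the proof, chiefly that of Theorem \ref{thm:local}. From \cite{BG} we keep the stratification by orbit type, the splitting of an ideal into even and odd parts, and the invariants called $(c,w)$ below. That the Euler characteristic depends only on $w$ is also their discovery. The assembly of the local factors on $A$ follows \cite{Pie}.

Lemma \ref{lem:reflect} is a version, for Euler characteristics only, of the Weyl group symmetry of quiver varieties \cite{Na03}. Forgetting one vertex of a quiver to obtain Grassmannian fibers is a familiar device; see \cite{Na98,Wo}. Reflecting until the core of a partition is large is an idea from the block theory of symmetric groups \cite{Sc,CK}. Lemma \ref{lem:growth} is the two-variable case of classical results of Macaulay and Gotzmann, and graded ideals are studied as linear systems on $\PP^1$ in \cite{IY}. Finally, counting fixed points is a classical tool for generalized Kummer surfaces \cite{Fu,Ka}.

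\section{Fixed Points of Symplectic Actions}\label{sec:actions}

\subsection{Preliminaries}

Write $A=\C^2/\Lambda$. Each $g\in G$ has the form $z\mapsto\sigma(g)z+g(0)$, and the linear part is a homomorphism $\sigma\colon G\to\SL_2(\C)$ with kernel $T$. We use $\sigma$ to view translation-free groups as subgroups of $\SL_2(\C)$. This applies to the stabilizer of any point, which acts through $\sigma$ in linear coordinates centered at that point.

\begin{lemma}\label{lem:fix}
Let $G$ be translation-free. An element $g\neq1$ has order $2,3,4$ or $6$, and has $16,9,4$ or $1$ fixed points, respectively. Hence $G$ is trivial or one of $\Z_2,\Z_3,\Z_4,\Z_6,\cQ,\cD,\cT$.
\end{lemma}

\begin{proof}
The trace of $\sigma(g)$ is $t=\lambda+\bar\lambda$ for a root of unity $\lambda\neq1$. The trace on $\Lambda$ is $2t$, so the algebraic integer $t$ is rational. Thus $t=-2,-1,0,1$, which gives the four orders. The fixed points of $g$ form a fiber of the isogeny $1-\sigma(g)$, whose degree is $|\det(1-\sigma(g))|^2=(2-t)^2$. Every finite subgroup of $\SL_2(\C)$ not listed has an element of order $5$ or of order at least $7$.
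\end{proof}

\subsection{Counting Singular Points}

\begin{prop}\label{prop:sing}
If $G$ is translation-free, then $G$ and the singularities of $A/G$ are given by a row of Table \ref{tab}.
\end{prop}

\begin{proof}
Let $p_r,p_\cQ,p_\cD,p_\cT$ be the numbers of points of $A$ with stabilizer isomorphic to $\Z_r,\cQ,\cD,\cT$. Let $\nu_r$ be the number of cyclic subgroups of order $r$ in $G$. For the groups $\cQ,\cD,\cT$ the vector $(\nu_2,\nu_3,\nu_4,\nu_6)$ is $(1,0,3,0)$, $(1,1,3,1)$, $(1,4,3,4)$. Count in two ways the pairs consisting of a cyclic subgroup of order $r$ and one of its fixed points. By Lemma \ref{lem:fix},
\begin{align*}
p_6+p_\cD+4p_\cT&=\nu_6, & p_3+p_6+p_\cD+4p_\cT&=9\nu_3,\\
p_4+3(p_\cQ+p_\cD+p_\cT)&=4\nu_4, & p_2+p_4+p_6+p_\cQ+p_\cD+p_\cT&=16\nu_2 .
\end{align*}
So it is enough to find $p_\cQ,p_\cD,p_\cT$. They vanish when $G$ is cyclic (Nos.\ 1--5).
\begin{itemize}
\item If $G=\cQ=\langle i,j\rangle$, then $j$ permutes the four fixed points of $i$, and $j^2=i^2$ fixes them. Hence $p_\cQ=|A^\cQ|$ is $2$, $4$ or $0$ (Nos.\ 6--8).
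\item If $G=\cD$, then $G$ fixes the unique fixed point of its normal subgroup $\Z_6$. Hence $p_\cD=1$ (No.\ 9).
\item If $G=\cT$, then $p_\cD=0$, and $p_\cT\leq1$ because $\Z_6\subset\cT$. The group $\cT/\cQ\cong\Z_3$ acts on $A^\cQ$, so $3\mid p_\cQ$, while $p_\cQ+p_\cT=|A^\cQ|\in\{0,2,4\}$. Hence $(p_\cQ,p_\cT)$ is $(3,1)$ or $(0,0)$ (Nos.\ 10, 11).
\end{itemize}
Solving for $p_6,p_4,p_3,p_2$ in turn and dividing by the orbit sizes gives the third column of the table.
\end{proof}

Fujiki \cite{Fu} shows that every row occurs, a fact which Theorem \ref{thm:main} does not require.

\section{Computation of the Local Series $F_H$}\label{sec:local}

The purpose of this section is to prove Theorem \ref{thm:local}.

\subsection{Preliminaries}

We use two standard facts about complex varieties. First, $e(X)=e(X^{\C^*})$ for any algebraic $\C^*$ action. Second, $e$ is additive over stratifications, and for a morphism $\pi\colon X\to Y$ one has $e(X)=\int_Y e(\pi^{-1}(y))\,de$, where $\int_Y\varphi\,de:=\sum_k k\,e(\varphi^{-1}(k))$.

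We also need the usual formula for configurations. Let $B$ be a quasi-projective variety and $f=1+\sum_{n\geq1}f_nq^n\in\Z[[q]]$. Give a cycle $\sum n_i[z_i]$, with the $z_i\in B$ distinct, the weight $\varphi=\prod f_{n_i}$. Then
\begin{equation}\label{eq:config}
\sum_{n\geq0}q^n\int_{\Sym^nB}\varphi\,de=\sum_{r\geq0}\binom{e(B)}{r}(f-1)^r=f^{e(B)}.
\end{equation}
Indeed, the space of ordered $r$-tuples of distinct points has Euler characteristic $e(B)(e(B)-1)\cdots(e(B)-r+1)$, and a cycle supported on $r$ points can be ordered in $r!$ ways.

Let $R=\C[x,y]=\bigoplus_d R_d$. The scalars $\C^*$ commute with $H$, so in computing $F_H$ we may restrict to \emph{homogeneous} $H$-invariant ideals $I\subset R$ of finite colength. Write $R=R^+\oplus R^-$ and $I=I^+\oplus I^-$ for the parts of even and odd degree, and set $n_\pm=\dim R^\pm/I^\pm$. We replace $(n_+,n_-)$ by the integers $c=n_+-n_-$ and $w=n_+-c^2$, so that
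\begin{equation}\label{eq:cw}
n_+=w+c^2,\qquad n_-=w+c(c-1).
\end{equation}
Let $X(c,w)$ be the projective variety, possibly empty, of such ideals with given $(c,w)$. Then
\begin{equation}\label{eq:sum}
F_H(q)=\sum_{c,w\in\Z}e(X(c,w))\,q^{2c^2-c+2w}.
\end{equation}
We will show that $e(X(c,w))$ is independent of $c$, and then compute it at $c=w+1$.

\subsection{Two Reflections}

\begin{lemma}\label{lem:reflect}
We have $e(X(c,w))=e(X(-c,w))=e(X(1-c,w))$. Consequently $e(X(c,w))$ does not depend on $c$.
\end{lemma}

\begin{proof}
Choose a sign, and fix a graded $H$-invariant subspace $J\subset R^\pm$ of codimension $n_\pm$ with $R_2J\subset J$. Consider the subspaces
\[L=R_1J\quad\subset\quad U=\{u\in R^\mp : R_1u\subset J\},\]
which have finite codimension in $R^\mp$. The invariant homogeneous ideals with $I^\pm=J$ are exactly the sums $J\oplus W$ with $W$ graded, invariant, and $L\subset W\subset U$.

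The sequence
\[0\to R^\mp/U\xrightarrow{\ u\mapsto(yu,-xu)\ }(R^\pm/J)^{2}\xrightarrow{\ (f,g)\mapsto xf+yg\ }R_1R^\pm/L\to0\]
is exact, because $xf+yg=0$ in $R$ if and only if $(f,g)=(yu,-xu)$ for some $u$. Now $R_1R^+=R^-$, whereas $R_1R^-$ has codimension one in $R^+$. Taking codimensions in $R^\mp$, we get
\[\codim U+\codim L=\begin{cases}2n_+ & \text{if } J\subset R^+,\\ 2n_-+1 & \text{if } J\subset R^-.\end{cases}\]

Give $U/L$ an $H$-invariant Hermitian inner product for which distinct degrees are orthogonal, and define $W'$ by $W'/L=(W/L)^\perp$. This is a continuous involution on the set of allowed subspaces $W$, and
\[\codim W+\codim W'=\codim U+\codim L.\]
It therefore changes $(n_+,n_-)$ to $(n_+,\,2n_+-n_-)$ in the first case and to $(2n_-+1-n_+,\,n_-)$ in the second. By \eqref{eq:cw}, it changes $(c,w)$ to $(-c,w)$ and to $(1-c,w)$, respectively.

The ideals in $X(c,w)$ and $X(-c,w)$ all contain $R_{\geq M}$ for one large $M$. So $I\mapsto I^+$ defines morphisms from these two varieties to a common Grassmannian. We have shown that their fibers over each point are homeomorphic, and hence $e(X(c,w))=e(X(-c,w))$. The map $I\mapsto I^-$ gives the other equality. The two reflections generate $c\mapsto c+1$.
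\end{proof}

\begin{rmk}
For monomial ideals, with the monomials taken to be orthogonal, the involution adds all addable boxes and removes all removable boxes of one parity in the Young diagram. The $2$-core of the diagram has size $2c^2-c$, and $w$ dominoes must be removed to reach it.
\end{rmk}

\subsection{From Ideals to Divisors on $\PP^1$}

\begin{lemma}\label{lem:growth}
If $W\subset R_d$ has dimension $r\geq1$, then $\dim R_1W\geq r+1$. If equality holds, then $W=fR_{r-1}$ for a form $f$.
\end{lemma}

\begin{proof}
We induct on $d$. Let $V=\{u\in R_{d-1}:R_1u\subset W\}$. Then $xW\cap yW=xyV$, so $\dim R_1W=2r-\dim V$. If $V=0$, both claims are clear. Otherwise $r\geq\dim R_1V\geq\dim V+1$ by induction, which gives the inequality. Equality forces $W=R_1V$ and, by induction, $V=fR_{r-2}$.
\end{proof}

\begin{lemma}\label{lem:divisors}
Let $w\geq0$. There is a bijective morphism onto $X(w+1,w)$ from the variety of sequences $(D_1,D_2,\dots)$ of $H$-invariant effective divisors on $\PP^1$ with $\sum_j j\deg D_j=w$.
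\end{lemma}

\begin{proof}
Take $I\in X(w+1,w)$. Put $h_d=\dim R_d/I_d$, and let $k$ be the least degree with $I_k\neq0$. By \eqref{eq:cw}, the colength of $I$ is
\[\binom{2w+2}{2}+2w<\binom{2w+3}{2}=\dim R_{\leq2w+1},\]
so $k\leq2w+1$. We have $h_d=d+1$ for $d<k$, and $k\geq h_k\geq h_{k+1}\geq\cdots$ by Lemma \ref{lem:growth}. Therefore $s=\sum_{j\geq0}(h_{k+2j}-h_{k+2j+1})$ satisfies $0\leq s\leq k$, and
\[w+1=\sum_d(-1)^dh_d=\begin{cases}s-k/2 & \text{if $k$ is even},\\ (k+1)/2-s & \text{if $k$ is odd}.\end{cases}\]
As $k\leq 2w+1$, this is possible only if $k=2w+1$ and $s=0$.

Thus $h_{k+2j}=h_{k+2j+1}$ for every $j\geq0$. By the equality case of Lemma \ref{lem:growth}, there are forms $f_j$ of degree $h_{k+2j}$, unique up to scale, such that
\begin{equation}\label{eq:ideal}
I=\bigoplus_{j\geq0}\Big((f_j)_{k+2j}\oplus(f_j)_{k+2j+1}\Big).
\end{equation}
Here $(f)_d$ denotes the space of multiples of $f$ of degree $d$. Since $I$ is an ideal, $f_{j+1}$ divides $f_j$, and the colength gives $\sum_j\deg f_j=w$.

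Conversely, for any non-zero forms $f_j$ with these two properties, \eqref{eq:ideal} with $k=2w+1$ defines an ideal with invariants $(w+1,w)$, depending algebraically on the $f_j$. It is $H$-invariant exactly when the divisors of all the $f_j$ are. The lemma follows on setting $D_j=\operatorname{div}(f_{j-1}/f_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

An invariant effective divisor on $\PP^1$ is a sum of orbits with multiplicities. Applying \eqref{eq:config} to the orbits of each size gives
\[\sum_{n\geq0}e\big((\Sym^n\PP^1)^H\big)t^n=\prod_m(1-t^m)^{-b_m}.\]
For $w<0$ the variety $X(0,w)$ is empty, by \eqref{eq:cw}. So Lemmas \ref{lem:reflect} and \ref{lem:divisors} show that for every $c$,
\[\sum_{w\in\Z}e(X(c,w))t^w=\prod_{j\geq1}\prod_m(1-t^{jm})^{-b_m}=\prod_mP(t^m)^{b_m}.\]
Substituting in \eqref{eq:sum}, we obtain
\[F_H(q)=\Big(\sum_{c\in\Z}q^{2c^2-c}\Big)\prod_mP(q^{2m})^{b_m}.\]
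The first factor does not depend on $H$, so we evaluate it using the trivial group. In that case $b_1=2$, and $F_H=P$ because the fixed points of the diagonal torus are the monomial ideals. Hence the first factor is $P(q)/P(q^2)^2$. \qed

\section{Computation of the Global Series $Z_{A,G}$}

\subsection{The Product over Orbit Types}

For a subgroup $H\subset G$, let $B_H\subset A/G$ be the locus of orbits whose stabilizers are conjugate to $H$. An invariant subscheme supported on such an orbit is determined by its part at one point with stabilizer $H$. This part is an arbitrary element of some $\Hilb_0^n(\C^2)^H$, and the whole subscheme has length $n[G:H]$.

An invariant effective $0$-cycle on $A$ amounts to an effective $0$-cycle on each $B_H$, and the invariant subschemes with a given cycle form a product of the punctual schemes just described. Integrating along the Hilbert--Chow morphism and applying \eqref{eq:config} to each $B_H$, we find
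\begin{equation}\label{eq:global}
Z_{A,G}(q)=\prod_{H}F_H\big(q^{[G:H]}\big)^{e(B_H)},
\end{equation}
where $H$ runs over the stabilizers up to conjugacy.

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Passing to $A/T$ does not change linear parts, so $G/T$ is symplectic and translation-free. Since $T$ acts freely, the identification $A/G=(A/T)/(G/T)$ preserves stabilizers, as subgroups of $\SL_2(\C)$, and divides all orbit sizes by $|T|$. Now compare the two instances of \eqref{eq:global}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $N=|G|$ and $E_H=q^{1/24}F_H^{-1}$. Since $\sum mb_m=e(\PP^1)=2$, Theorem \ref{thm:local} says that $E_H=\eta_1\eta_2^{-2}\prod_m\eta_{2m}^{b_m}$.

By Lemma \ref{lem:fix}, each stabilizer $H$ is cyclic or one of $\cQ,\cD,\cT$. A cyclic group is diagonalizable, so $b_1=2$ and all other $b_m$ vanish. The groups $\cQ,\cD,\cT$ act on $\PP^1$ through the rotation groups $H/\{\pm1\}$. These have three non-free orbits, of sizes $(2,2,2)$, $(2,3,3)$, $(4,4,6)$ respectively, and the free orbits form a locus of Euler characteristic $-1$. Therefore
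\begin{equation}\label{eq:factors}
E_{\Z_r}=\eta_1,\qquad
E_\cQ=\frac{\eta_1\eta_4^3}{\eta_2^2\eta_8},\qquad
E_\cD=\frac{\eta_1\eta_4\eta_6^2}{\eta_2^2\eta_{12}},\qquad
E_\cT=\frac{\eta_1\eta_8^2\eta_{12}}{\eta_2^2\eta_{24}}.
\end{equation}
Each $E_H$ is an eta product of weight $\frac12$ and level $|H|$.

\smallskip
\noindent\emph{Weight, level and multiplier.} We have $\sum_H[G:H]\,e(B_H)=e(A)=0$. So the powers of $q^{1/24}$ cancel, and \eqref{eq:global} becomes
\[Z_{A,G}^{-1}=\prod_HE_H\big(q^{[G:H]}\big)^{e(B_H)}=\prod_{m\mid N}\eta_m^{a_m}\]
for some integers $a_m$. This is an eta product of level $N$ and weight $\frac12\sum_He(B_H)=\frac12e(A/G)$, and it transforms under $\Gamma_0(N)$ with the induced multiplier system. Its expansion begins with the constant $1$. Hence it does not vanish at $\infty$, and
\begin{equation}\label{eq:zero}
\sum_{m\mid N}ma_m=0.
\end{equation}

\smallskip
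\noindent\emph{The explicit products.} Let $G$ be translation-free. Each singular point listed in Proposition \ref{prop:sing} contributes a factor $E_H(q^{[G:H]})$ given by \eqref{eq:factors}. The free orbits contribute a power of $\eta_N$, which is determined by \eqref{eq:zero}. This gives the fourth column of Table \ref{tab}. For example, No.\ 10 is
\[E_\cT(q)\cdot E_\cQ(q^3)\cdot\eta_8^4\cdot\eta_{12}\cdot\eta_{24}^{-2}.\]

\smallskip
\noindent\emph{Holomorphy at the cusps.} This property is preserved by $q\mapsto q^{|T|}$, so by Proposition \ref{prop:trans} we may again take $G$ translation-free. By Proposition \ref{prop:cusp} we must show that
\[S(\ell):=\sum_{m\mid N}\frac{\gcd(\ell,m)^2}{m}\,a_m\geq0\qquad\text{for all }\ell\mid N.\]
Let $o_m=m/\gcd(\ell,m)$ be the order of $\ell$ in the group $\Z_m$. Then $o_m\leq o_N$ for $m\mid N$, and \eqref{eq:zero} gives
\[S(\ell)=\sum_{m\mid N,\ m<N}ma_m\big(o_m^{-2}-o_N^{-2}\big).\]
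This is non-negative whenever $a_m\geq0$ for all $m<N$, which leaves four rows of the table. For these, the values of $S(\ell)$ as $\ell$ runs through the divisors of $N$ in increasing order are
\begin{align*}
\text{No.\ 6:}&\quad 3,\,6,\,24,\,0; & \text{No.\ 9:}&\quad 2,\,2,\,12,\,8,\,18,\,0;\\
\text{No.\ 7:}&\quad 3,\,0,\,36,\,0; & \text{No.\ 10:}&\quad 1,\,0,\,3,\,12,\,0,\,40,\,36,\,0.
\end{align*}
None is negative, and the proof is complete. \qed

\begin{rmk}
Some global information is needed in the last step. On $K3$ surfaces the same local factors give two eta products which have a pole at a cusp \cite[Sec.\ 1.2]{BG}.
\end{rmk}

\appendix
\section{Conventions on Eta Products}\label{app}

The facts below can be found in \cite[Ch.\ 1, 2]{Ko}. Put $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane. There $\eta$ is holomorphic and nowhere zero, and it transforms under $\SL_2(\Z)$ with weight $\frac12$ and a multiplier system $v_\eta$.

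An \emph{eta product of level $N$} is a function $f=\prod_{m\mid N}\eta_m^{a_m}$ with $a_m\in\Z$. Its \emph{weight} is $k=\frac12\sum a_m$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$, that is, for $\gamma\in\SL_2(\Z)$ with $N\mid c$, it satisfies
\[f(\gamma\tau)=v_f(\gamma)(c\tau+d)^kf(\tau),\qquad
v_f(\gamma)=\prod_{m\mid N}v_\eta\begin{pmatrix}a&mb\\c/m&d\end{pmatrix}^{a_m}.\]
We call $v_f$ the \emph{induced} multiplier system. The function $f$ is a \emph{holomorphic modular form} if it is also holomorphic at every cusp, and a \emph{cusp form} if it vanishes at every cusp.

\begin{prop}[{\cite[Cor.\ 2.3]{Ko}}]\label{prop:cusp}
The eta product $\prod_{m\mid N}\eta_m^{a_m}$ is holomorphic at every cusp exactly when $\sum_{m\mid N}\gcd(\ell,m)^2a_m/m\geq0$ for each positive divisor $\ell$ of $N$.
\end{prop}

\end{document}
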